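\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Lifetimes of two-state free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, without moment assumptions, which two-state free convolution semigroups are the distributions of a process on $[0,T]$ in a von Neumann algebra whose first state is faithful. We solve the same problem for $C^\ast$-algebras. The lifetime of the process is the reciprocal of a $\chi^2$-divergence between its two sets of L\'evy characteristics. The two classifications differ in general, but agree for Meixner semigroups and for Brownian motions. This answers two questions of Anshelevich. We also classify two-state free Brownian motions in several variables, whose lifetime involves the geometric mean of the covariance matrix and its conjugate.
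\end{abstract}

\maketitle

\section{Introduction}

A classical L\'evy process may remain a L\'evy process after an equivalent change of measure. The pairs of L\'evy characteristics related in this way are known \cite[Theorem~33.1]{Sato}, and the answer is the same on every bounded time interval. A natural place to look for a free counterpart is the conditionally free, or two-state free, probability theory of Bo{\.z}ejko, Leinert and Speicher \cite{BLS}. There an algebra carries two states $\phi$ and $\psi$. Independent variables are free with respect to $\psi$, and their $\phi$-moments are computed by a second rule. The convolution semigroups of this theory are described in \cite{Wang}: the two sets of L\'evy characteristics can be chosen with no relation between them. Other work concerns semigroups of Meixner type \cite{AM1,AM2}, Hilbert space models \cite{ABT}, random matrices \cite{CDG}, and changes of state \cite{FNS}.

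Less is known about the corresponding operator algebras. A free product of faithful states is faithful \cite{Dykema}. In contrast, Ricard \cite{Ricard} showed that on the algebra of several $t$-Gaussians, $\phi$ is faithful only for $t$ in an explicit interval around $1$. He also gave sufficient conditions for a two-state free product of commutative von Neumann algebras to be the ordinary free product. In continuous time, Anshelevich \cite{Ans} studied processes whose two-state free cumulants vanish beyond the second order. He proved that if such a process, with $\phi$-mean $0$ and $\phi$-variance $t$, lives in a von Neumann algebra with $\phi, \psi$ normal and $\phi$ faithful, then its $\psi$-distribution is semicircular with mean $\alpha t$ and variance $t$. Moreover it exists on $[0,T]$ exactly when $\alpha^2 T \leq 1$. He left two questions open. Which two-state free Meixner semigroups can be realized with $\phi$ faithful? Do new Brownian motions appear if $\phi$ is faithful only on the $C^\ast$-algebra? He excluded the latter possibility under two further hypotheses, positivity of the $\psi$-free cumulants and norm convergence of the variations. We know of no later work on either question.

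Here we solve the realization problem for every semigroup, in both categories. Let $\widetilde{\rho}$ and $\rho$ be the canonical measures belonging to $\phi$ and $\psi$. We show that a realization on $[0,T]$ with $\phi$ faithful forces
\[
d\widetilde{\rho} = (1 + x k(x)) \,d\rho, \qquad T \int k^2 \,d\rho \leq 1,
\]
for a function $k$ which also determines the difference of the two drifts. For von Neumann algebras, the only further condition is that $\widetilde{\rho}$ and $\rho$ be equivalent. For $C^\ast$-algebras, they need to have the same compact support, and one degenerate case is excluded at the critical time. The first question is then settled by a formula. As for the second, $C^\ast$-algebras do allow new processes, but no new Brownian motions. We prove this last statement in any number of variables, and with no continuity assumption on $\psi$. A Brownian motion with covariance matrix $C$ and $\psi$-drift $\alpha \in \mf{R}^d$ exists on $[0,T]$ exactly when $T \, \alpha^\ast (C \# \overline{C})^{-1} \alpha \leq 1$, where $\#$ is the matrix geometric mean.

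Section~\ref{Sec:Prelim} collects background. In Section~\ref{Sec:Necessity} we state the classification, Theorem~\ref{Thm:Main}, and prove the bound on the lifetime. In Section~\ref{Sec:Existence} we construct the processes by changing the state of a free L\'evy process. The main tool there is a comparison inequality which reduces the critical time to the subcritical case. Section~\ref{Sec:Cstar} completes the classification for $C^\ast$-algebras and treats the Meixner family. Section~\ref{Sec:Brownian} contains the result on Brownian motions, Theorem~\ref{Thm:Brownian}. Processes with jumps in several variables are not treated.

\section{Preliminaries}
\label{Sec:Prelim}

All algebras are unital, inner products are linear in the second argument, and increments are taken over intervals of the form $[s,t)$. We write $\mu(f) = \int f \,d\mu$.

\subsection{Two-state free independence.}

Let $\phi, \psi$ be unital linear functionals on an algebra. Subalgebras $\mc{A}_i$ are \emph{two-state freely independent} if
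\[
\psi[a_1 \cdots a_n] = 0, \qquad \phi[a_1 \cdots a_n] = \phi[a_1] \cdots \phi[a_n]
\]
whenever $a_j \in \mc{A}_{i(j)}$, $i(j) \neq i(j+1)$ and $\psi[a_j] = 0$. By \cite{BLS}, this property is preserved under grouping of the subalgebras, and determines the joint moments from the individual ones. It is equivalent to the vanishing of the mixed free cumulants $R^\psi$ and the mixed two-state free cumulants $R^{\phi,\psi}$. Recall that a $\psi$-moment is a sum, over non-crossing partitions, of products of $R^\psi$. A $\phi$-moment is the same sum with $R^{\phi,\psi}$ used on the outer blocks.

\subsection{Convolution semigroups.}

Let $F_\mu$ be the reciprocal of the Cauchy transform of $\mu$. For $\gamma \in \mf{R}$ and a positive measure $\rho$ with $\int (1+x^2)^{-1} d\rho < \infty$, put
\[
\Phi(z) = \gamma + \int_{\mf{R}} \left( \frac{1}{z-x} + \frac{x}{1+x^2} \right) d\rho(x),
\]
and define $\widetilde{\Phi}$ in the same way from a second pair $(\widetilde{\gamma}, \widetilde{\rho})$. By \cite{BV} and \cite[Theorems 3.5 and 4.1]{Wang}, the weakly continuous two-state free convolution semigroups $\set{(\mu_t, \nu_t)}$ starting at $(\delta_0, \delta_0)$ are exactly those given by
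\begin{equation}
\label{Semigroup}
F_{\nu_t}(z) = z - t \Phi(F_{\nu_t}(z)), \qquad F_{\mu_t}(z) = z - t \widetilde{\Phi}(F_{\nu_t}(z)).
\end{equation}
Moreover, as $t \to 0$, we have the weak limits
\begin{equation}
\label{Small-time}
\frac{x^2}{1+x^2} \frac{d\nu_t}{t} \to \frac{d\rho}{1+x^2}, \qquad \frac{x^2}{1+x^2} \frac{d\mu_t}{t} \to \frac{d\widetilde{\rho}}{1+x^2}.
\end{equation}
For $t > 0$, $\nu_t$ has compact support if and only if $\rho$ does, and $\mu_t$ is a point mass if and only if $\widetilde{\rho} = 0$.

\subsection{Norm estimates in free products.}
\label{Subsec:Norms}

The following decomposition is standard, see \cite{RX}. Let a $C^\ast$-algebra $\mc{B}$ with a faithful state $\psi$ be generated by freely independent $\ast$-subalgebras $\mc{B}_1, \ldots, \mc{B}_N$. It acts isometrically on $L^2(\mc{B}, \psi)$. Let $P_i$ be the projection onto the closed span of the alternating products of centered elements which begin in $\mc{B}_i$. These projections are mutually orthogonal. A centered self-adjoint $a \in \mc{B}_i$ is the sum of
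\[
a^+ = a (1 - P_i) = P_i a (1 - P_i), \qquad a^0 = P_i a P_i, \qquad a^- = (a^+)^\ast,
\]
and $\norm{a^+}^2 = \psi[a^2]$. So for such $a_i \in \mc{B}_i$,
\begin{equation}
\label{Voiculescu}
\Bigl\Vert \sum a_i^+ \Bigr\Vert^2 \leq \sum \psi[a_i^2], \qquad
\Bigl\Vert \sum a_i \Bigr\Vert \leq \max \norm{a_i} + 2 \Bigl( \sum \psi[a_i^2] \Bigr)^{1/2}.
\end{equation}

Variations of free processes were studied in \cite{AnsFSM}. We prove the version we need.

\begin{Lemma}
\label{Lemma:Variation}
Let $\psi$ be a faithful state on a $C^\ast$-algebra. Let $Y(J), Y'(J)$ be self-adjoint elements depending additively on the dyadic subintervals $J$ of an interval $I$, with means and variances proportional to $\abs{J}$. Assume that the pairs belonging to disjoint intervals are freely independent. Then the sums $Q_n = \sum_{\abs{J} = 2^{-n} \abs{I}} Y(J) Y'(J)$ converge in norm.
\end{Lemma}

\begin{proof}
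Centering changes $Q_n$ by $O(2^{-n})$, so assume that the means are zero. By freeness, the compression of $Y(I)$ to $L^2(C^\ast(Y(J)), \psi)$ is $Y(J)$. Hence $\norm{Y(J)} \leq \norm{Y(I)}$, and similarly for $Y'$.

Use the decomposition above for the intervals $J_i$ of generation $n$. Let $y_i = Y(J_i)$, and let $z_i$ be the value of $Y'$ on the sibling of $J_i$. Then
\[
Q_{n-1} - Q_n = \sum y_i z_i = \sum y_i^+ z_i + \sum y_i P_i z_i^-.
\]
The $y_i^+$ have orthogonal ranges, and so do the $z_i^+$. Thus the squared norms of the last two sums are at most $\max \psi[y_i^2] \norm{\sum z_i^2}$ and $\max \psi[z_i^2] \norm{\sum y_i^2}$. From $y_i = y_i^+ + y_i P_i$ we get $\norm{\sum y_i^2} \leq 2 \psi[Y(I)^2] + 2 \norm{Y(I)}^2$, and likewise for the $z_i$. So $\norm{Q_{n-1} - Q_n} = O(2^{-n/2})$.
\end{proof}

\section{Finite lifetime of two-state free L\'evy processes}
\label{Sec:Necessity}

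\subsection{The classification}

Fix a semigroup \eqref{Semigroup} and a time $T > 0$.

\begin{Defn}
A \emph{$W^\ast$-realization} on $[0,T]$ consists of a von Neumann algebra $\mc{A}$, a faithful normal state $\phi$, a normal state $\psi$, and self-adjoint operators $X(I)$ affiliated with $\mc{A}$, indexed by the intervals $I \subset [0,T)$, such that
\begin{enumerate}
\item $X(I \cup J)$ is the closure of $X(I) + X(J)$ for adjacent $I, J$;
\item the algebras $W^\ast(X(I))$ of disjoint intervals are two-state freely independent;
\item $X(I)$ has distribution $\mu_{\abs{I}}$ under $\phi$ and $\nu_{\abs{I}}$ under $\psi$.
\end{enumerate}
A \emph{$C^\ast$-realization} is defined in the same way, with a $C^\ast$-algebra $\mc{A}$, a faithful state $\phi$, a state $\psi$, elements $X(I) \in \mc{A}$, and the algebras $C^\ast(X(I))$.
\end{Defn}

Consider the following condition: there is a real $k \in L^2(\rho)$ such that
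\begin{equation}
\label{Condition}
d\widetilde{\rho} = (1 + x k) \,d\rho, \qquad
\widetilde{\gamma} = \gamma + \int \frac{k}{1+x^2} \,d\rho, \qquad
T \int k^2 \,d\rho \leq 1.
\end{equation}
The two equalities determine $k$. By uniqueness of the Nevanlinna representation, they are equivalent to
\begin{equation}
\label{Transform}
\widetilde{\Phi}(z) - \Phi(z) = \int \frac{z \, k(x)}{z - x} \,d\rho(x).
\end{equation}

\begin{Thm}
\label{Thm:Main}
Let $\set{(\mu_t, \nu_t)}$ be any semigroup \eqref{Semigroup}.
\begin{enumerate}
\item
It has a $W^\ast$-realization on $[0,T]$ if and only if \eqref{Condition} holds and $\widetilde{\rho}$ is equivalent to $\rho$.
\item
It has a $C^\ast$-realization on $[0,T]$ if and only if \eqref{Condition} holds, $\widetilde{\rho}$ and $\rho$ have the same compact support, and either $T \int k^2 \,d\rho < 1$ or $\int k^2 \,d\widetilde{\rho} > 0$.
\end{enumerate}
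In particular, realizations of either kind exist for all $T$ only if $\mu_t = \nu_t$ for all $t$.
\end{Thm}

\begin{Remark}
Write $d\rho = \sigma^2 \delta_0 + x^2 \,d\Pi$, where $\Pi$ is the L\'evy measure, and similarly for $\widetilde{\rho}$. Under \eqref{Condition} the Gaussian coefficients agree, and the reciprocal of the lifetime is
\[
\int k^2 \,d\rho = \sigma^2 k(0)^2 + \int \Bigl( \frac{d\widetilde{\Pi}}{d\Pi} - 1 \Bigr)^2 d\Pi.
\]
For $\widetilde{\rho} = \delta_0$ and $\widetilde{\gamma} = 0$, both parts of the theorem give $\rho = \delta_0$ and $\gamma^2 T \leq 1$. In this case part (a) is the theorem of \cite{Ans}. The two-state free Poisson process with rates $\widetilde{\lambda}, \lambda > 0$, for which $\widetilde{\Phi}(z) = \widetilde{\lambda} z/(z-1)$ and $\Phi(z) = \lambda z/(z-1)$, has lifetime $\lambda / (\widetilde{\lambda} - \lambda)^2$.
\end{Remark}

If $\widetilde{\rho} = 0$, faithfulness makes each $X(I)$ a scalar. So a realization exists exactly when $\rho = 0$ and $\gamma = \widetilde{\gamma}$, as the theorem asserts. From now on we assume that $\widetilde{\rho} \neq 0$.

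\subsection{Necessary conditions}

In \cite{Ans}, $\psi$ is recovered from $\phi$ by a stochastic integral. One spare variable is enough for this, and it also makes $\psi$ faithful.

\begin{Lemma}
\label{Lemma:Spare}
Let $\phi$ be a faithful state on a $C^\ast$-algebra, $\mc{B}$ a $\ast$-subalgebra, and $y$ a self-adjoint element with $\phi[y] = 0$ and $\phi[y^2] = 1$. Suppose that $\mc{B}$ and $y$ are two-state freely independent, where $\psi$ is a unital linear functional on the algebra they generate. Then $\psi|_{\mc{B}}$ extends to a faithful state on the norm closure of $\mc{B}$.
\end{Lemma}

\begin{proof}
Let $p, q$ be polynomials in $y$. Centering them shows that $\phi[p a q] = \phi[p] \phi[a] \phi[q]$ for $a \in \mc{B}$ with $\psi[a] = 0$. Hence for all $a \in \mc{B}$,
\[
\phi[y a y] = \psi[a], \qquad \phi[y^2 a] = \phi[a].
\]
The first formula gives the extension, and the second persists on the closure. If $a \geq 0$ is in the closure and $\psi[a] = 0$, then $y a y = 0$. So $y a = 0$, $\phi[a] = 0$, and $a = 0$.
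\end{proof}

Next we test $\phi$ against an inequality of Haagerup type. This idea goes back to \cite{Haagerup}, and was used for $t$-Gaussians in \cite{Ricard}.

\begin{Lemma}
\label{Lemma:Test}
Let $\phi, \psi$ be states on a $C^\ast$-algebra, with $\psi$ faithful. Let $a_1, \ldots, a_N$ be two-state freely independent self-adjoint elements with $\psi[a_i] = 0$, $\psi[a_i^2] = v$ and $\phi[a_i] = \delta$. Then $(N-1)^2 \delta^2 \leq N v$.
\end{Lemma}

\begin{proof}
Let $W_n$ be the sum of all products $a_{i(1)} \cdots a_{i(n)}$ with $i(j) \neq i(j+1)$. Then $\phi[W_n] = N (N-1)^{n-1} \delta^n$.

Decompose each $a_i$ as in Section~\ref{Subsec:Norms}. For $i \neq j$ we have $(a_i^0 + a_i^-)(a_j^+ + a_j^0) = 0$. So only the $2n+1$ patterns $(+, \ldots, +, -, \ldots, -)$ and $(+, \ldots, +, 0, -, \ldots, -)$ survive. Since
\[
a_i^+ a_i^+ = a_i^+ a_i^0 = a_i^0 a_i^- = a_i^- a_i^- = 0,
\]
the restriction on the indices matters only where $+$ is followed by $-$. Thus each pattern contributes a product of at least $n-2$ factors $\sum a_i^{\pm}$, and at most one factor $\sum a_i^0$ or $\sum_{i \neq j} a_i^+ a_j^-$. By \eqref{Voiculescu}, $\limsup \norm{W_n}^{1/n} \leq \sqrt{N v}$. Now use $\abs{\phi[W_n]} \leq \norm{W_n}$.
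\end{proof}

\begin{Prop}
\label{Prop:Necessity}
If a realization of either kind exists on $[0,T]$, then \eqref{Condition} holds. If a $W^\ast$-realization exists, then $\widetilde{\rho}$ and $\rho$ are equivalent.
\end{Prop}

\begin{proof}
Cut $[0,T)$ into intervals $I_0, \ldots, I_N$ of length $t = T/(N+1)$. As $\mu_t$ is not a point mass, a bounded continuous function of $X(I_0)$ can serve as $y$ in Lemma~\ref{Lemma:Spare}. So $\psi$ is faithful on the $C^\ast$-algebra generated by the bounded continuous functions of $X(I_1), \ldots, X(I_N)$. For any such real function $f$, Lemma~\ref{Lemma:Test} gives
\begin{equation}
\label{Discrete}
(N-1)^2 \bigl( \mu_t(f) - \nu_t(f) \bigr)^2 \leq N \nu_t(f^2).
\end{equation}
Let $\mc{V}$ be the span of the functions $u_z(x) = z/(z-x)$, $z \in \mf{C} \setminus \mf{R}$. It is closed under conjugation. We have $x u_z(x) = z^2 \bigl( \frac{1}{z-x} - \frac{1}{z} \bigr)$, and $F_{\nu_t}(z) \to z$ as $t \to 0$. So by \eqref{Semigroup} the limit
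\[
\Lambda(u) = \lim_{t \to 0} t^{-1} \bigl( \mu_t(x u) - \nu_t(x u) \bigr)
\]
exists on $\mc{V}$, and $\Lambda(u_z) = \widetilde{\Phi}(z) - \Phi(z)$. For real $u \in \mc{V}$, take $f = x u$ in \eqref{Discrete} and let $N \to \infty$. Since $(1+x^2) u^2$ is bounded, \eqref{Small-time} gives $T \Lambda(u)^2 \leq \int u^2 \,d\rho$. Therefore $\Lambda(u) = \int u k \,d\rho$ for a real $k$ with $T \int k^2 \,d\rho \leq 1$. This proves \eqref{Transform}, and so \eqref{Condition}.

Now take a $W^\ast$-realization, and suppose that the measures are not equivalent. By \eqref{Condition}, there is a compact $E \subset \mf{R} \setminus \set{0}$ with $\widetilde{\rho}(E) = 0 < \rho(E)$. Choose $f_j \in C_c(\mf{R} \setminus \set{0})$ with $1 \geq f_j \downarrow \chf{E}$, and let $Y_j = \sum_{i=1}^N f_j(X(I_i))$. If $N = N(j)$ grows fast enough, then by \eqref{Small-time}
\[
\phi[Y_j] \to 0, \qquad \psi[Y_j] \to T \int_E x^{-2} \,d\rho > 0.
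\]
By \eqref{Voiculescu}, $\norm{Y_j} \leq (1 + \psi[Y_j]^{1/2})^2$. So the $Y_j$ have an ultraweak cluster point $Y \geq 0$, with $\phi[Y] = 0 < \psi[Y]$. This contradicts the faithfulness of $\phi$.
\end{proof}

\section{Construction of the processes}
\label{Sec:Existence}

We start from the Fock model of a free L\'evy process \cite{GSS} and its Wick products \cite{AnsQ,Yang}. The description of $\phi$ by a geometric series in the Fock space, damped in the critical case, is modeled on \cite[Section~3]{Ricard}.

\subsection{Fock space}

Let $\mc{H} = L^2([0,T) \times \mf{R}, dt \otimes d\rho)$. Integrals with no measure indicated are taken with respect to $dt \otimes d\rho$ or its powers. Let $\mc{F}$ be the full Fock space of $\mc{H}$, with vacuum $\Omega$. Denote by $\ell(u)$ the left creation operator, and by $p(f)$ the multiplication of the first tensor factor by $f$, with $p(f) \Omega = 0$. For $\norm{v} < 1$, put $e(v) = \sum_{n \geq 0} v^{\otimes n}$.

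For $u$ in the dense subspace $\mc{U} = \set{u \in \mc{H}: x u \in L^\infty}$, let
\[
Z(u) = \ell(u) + \ell(\bar{u})^\ast + p(x u).
\]
Let $\mc{P}$ be the $\ast$-algebra generated by these operators, $\mc{M} = \mc{P}''$, and $\psi$ the vacuum state. The Wick products are $W(\emptyset) = 1$ and
\begin{equation}
\label{Wick}
\begin{split}
W(u_1, \ldots, u_n) & = \sum_{j=0}^n \ell(u_1) \cdots \ell(u_j) \, \ell(\bar{u}_{j+1})^\ast \cdots \ell(\bar{u}_n)^\ast \\
&\quad + \sum_{j=1}^n \ell(u_1) \cdots \ell(u_{j-1}) \, p(x u_j) \, \ell(\bar{u}_{j+1})^\ast \cdots \ell(\bar{u}_n)^\ast.
\end{split}
\end{equation}
Multiplying out, we find
\[
Z(u) W(u_1, \ldots, u_n) = W(u, u_1, \ldots, u_n) + W(x u u_1, u_2, \ldots, u_n) + \ip{\bar{u}}{u_1} W(u_2, \ldots, u_n).
\]
So $\mc{P}$ is the span of the Wick products. Since $W(u_1, \ldots, u_n) \Omega = u_1 \otimes \cdots \otimes u_n$, the space $\mc{P} \Omega$ is the algebraic Fock space $\mc{F}_0$ over $\mc{U}$. Also $W(u_1, \ldots, u_n)^\ast = W(\bar{u}_n, \ldots, \bar{u}_1)$, so $\norm{a^\ast \Omega} = \norm{a \Omega}$ on $\mc{P}$. Thus $\Omega$ is a cyclic trace vector, and $\psi$ is a faithful normal trace on $\mc{M}$.

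\subsection{Change of state}

Call a real $h \in \mc{H}$ \emph{admissible} if $g = 1 + x h \geq 0$. View $\mc{F}$ as the $L^2$-space of the disjoint union of the powers of $[0,T) \times \mf{R}$. Regard $g$ as a function on this union which depends on the \emph{last} variable, and equals $1$ in degree zero. Put $\norm{\xi}_g^2 = \int \abs{\xi}^2 g$. This is finite on $\mc{F}_0$.

Let $r_h$ be the right annihilation operator: $r_h \Omega = 0$ and $r_h(\xi \otimes v) = \ip{h}{v} \xi$. For $a \in \mc{P}$, define
\[
B_h(a) = (1 - r_h)^{-1} a \Omega = \sum_{n \geq 0} r_h^n \, a \Omega, \qquad \phi_h[a] = \ip{\Omega}{B_h(a)}.
\]
The sum is finite, and
\begin{equation}
\label{Multiplicative}
\phi_h[W(u_1, \ldots, u_n)] = \ip{h}{u_1} \cdots \ip{h}{u_n}.
\end{equation}
Let $\mc{P}_I$ be the algebra generated by the $Z(u)$ with $u$ supported in $I \times \mf{R}$.

\begin{Lemma}
\label{Lemma:Positive}
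Let $h$ be admissible. Then $\phi_h[a^\ast a] = \norm{B_h(a)}_g^2$ for $a \in \mc{P}$. The algebras $\mc{P}_I$ of disjoint intervals are two-state freely independent with respect to $(\phi_h, \psi)$.
\end{Lemma}

\begin{proof}
On $\mc{F}_0$, put $\widetilde{a} = (1 - r_h)^{-1} a (1 - r_h)$, so that $\widetilde{a} \Omega = B_h(a)$. The commutator $D(u) = r_h Z(u) - Z(u) r_h$ vanishes on tensors of length at least two, while
\[
D(u) \Omega = \ip{h}{u} \Omega, \qquad D(u) v = \ip{h}{x u v} \Omega \quad (v \in \mc{U}).
\]
As $r_h D(u) = 0$, we get $\widetilde{Z}(u) = Z(u) + D(u)$. In particular, the vacuum coefficient of $\widetilde{Z}(u) v$ is $\int u v g$. It follows that $\widetilde{Z}(u)$ and $\widetilde{Z}(\bar{u})$ are adjoint for the inner product with weight $g$. So $a \mapsto \widetilde{a}$ is a $\ast$-representation for this inner product, which proves the first claim.

The $\psi$-centered elements of $\mc{P}_I$ are spanned by Wick products of positive length. By \eqref{Wick}, if $u_n$ and $v_1$ have disjoint supports, then
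\[
W(u_1, \ldots, u_n) W(v_1, \ldots, v_m) = W(u_1, \ldots, u_n, v_1, \ldots, v_m).
\]
Together with \eqref{Multiplicative}, this proves the second claim.
\end{proof}

\begin{Lemma}[Comparison]
\label{Lemma:Comparison}
Let $h$ be admissible, $\norm{h} \leq 1$, and $s > 0$. Then $h_s = h/(1 + s g)$ is admissible, with weight $g_s = (1+s) g/(1 + s g)$, and
\[
\phi_{h_s}[a^\ast a] \leq (1+s) \, \phi_h[a^\ast a], \qquad a \in \mc{P}.
\]
\end{Lemma}

\begin{proof}
The formula for $g_s = 1 + x h_s$ is immediate. Let $\xi = B_h(a)$, $\xi' = B_{h_s}(a)$ and $\zeta = \xi - \xi'/(1 + s g)$. From $\xi - r_h \xi = a \Omega = \xi' - r_{h_s} \xi'$ we get $\xi - \xi' = r_h \zeta$. Hence $\norm{\xi - \xi'} \leq \norm{\zeta}$. Integrating the pointwise identity
\[
\abs{\xi - \xi'}^2 + s g \abs{\xi}^2 = (1 + s g) \abs{\zeta}^2 + \frac{s g}{1 + s g} \abs{\xi'}^2
\]
now gives $s \norm{\xi}_g^2 \geq \frac{s}{1+s} \norm{\xi'}_{g_s}^2$. Apply Lemma~\ref{Lemma:Positive}.
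\end{proof}

\begin{Prop}
\label{Prop:State}
Let $h$ be admissible and $\norm{h} \leq 1$.
\begin{enumerate}
\item $\phi_h$ extends to a state on the norm closure $\overline{\mc{P}}$.
\item If $\norm{h} < 1$, or if $h g$ is not zero almost everywhere, $\phi_h$ extends to a normal state on $\mc{M}$.
\item If $g > 0$ almost everywhere, $\phi_h$ extends to a faithful normal state on $\mc{M}$.
\end{enumerate}
\end{Prop}

\begin{proof}
First let $\norm{h} < 1$. Then $\phi_h[a] = \ip{e(h)}{a \Omega}$ is a normal functional, positive on $\mc{P}$ and so on $\mc{M}$. The operator $1 - r_h$ is invertible on $\mc{F}$, so $B_h(a)$ makes sense for $a \in \mc{M}$. Kaplansky's density theorem and Fatou's lemma give
\begin{equation}
\label{Fatou}
\norm{B_h(a)}_g^2 \leq \phi_h[a^\ast a], \qquad a \in \mc{M}.
\end{equation}
If $g > 0$ and $\phi_h[a^\ast a] = 0$, then $B_h(a) = 0$. So $a \Omega = 0$ and $a = 0$.

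Now let $\norm{h} = 1$. The functions $(1 - \varepsilon) h$ are admissible, and the states $\phi_{(1-\varepsilon) h}$ tend to $\phi_h$ on $\mc{P}$. This proves (a). By Lemma~\ref{Lemma:Comparison}, $(1+s) \phi_h - \phi_{h_s}$ is a positive functional on $\overline{\mc{P}}$, of norm $s$. So $\norm{\phi_h - \phi_{h_s}} \leq 2 s$ there. If $h g \neq 0$, then $\norm{h_s} < 1$ and $\phi_{h_s}$ is normal. By Kaplansky's theorem, these states converge in $\mc{M}_\ast$ as $s \to 0$, which proves (b). If $g > 0$, then (b) applies, and $2 \phi_h$ dominates the faithful state $\phi_{h_1}$ on $\mc{M}$.
\end{proof}

\begin{Lemma}
\label{Lemma:Resolvent}
Let $h$ be admissible, $\norm{h} \leq 1$, and let $u \in \mc{U}$ be real. Denote by $\mu, \nu$ the distributions of $Z(u)$ under $\phi_h, \psi$. Suppose that $\operatorname{Im} w > 0$ and that $v = u/(w - x u)$ has norm less than $1$. Then for $z = w + \int u v$,
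\[
F_\nu(z) = w, \qquad F_\mu(z) = w - w \int h v.
\]
\end{Lemma}

\begin{proof}
Note that $\operatorname{Im} z = (1 - \norm{v}^2) \operatorname{Im} w > 0$. Since $u + x u v = w v$,
\[
Z(u) e(v) = w \, v \otimes e(v) + \Bigl( \int u v \Bigr) e(v) = z \, e(v) - w \Omega.
\]
So $(z - Z(u))^{-1} \Omega = e(v)/w$. Take inner products with $\Omega$ and with $e((1-\varepsilon) h)$, and let $\varepsilon \to 0$.
\end{proof}

\subsection{The process}

Assume \eqref{Condition}. Then $h(t,x) = k(x)$ is admissible, $\norm{h} \leq 1$, and $g = d\widetilde{\rho}/d\rho$. Define
\[
X_n(I) = Z(\chf{I \times [-n,n]}) + \abs{I} \Bigl( \gamma + \int_{[-n,n]} \frac{x}{1+x^2} \,d\rho \Bigr) \in \mc{P}_I.
\]
These operators are additive in $I$. Apply Lemma~\ref{Lemma:Resolvent} for large $\operatorname{Im} w$ and continue analytically. We find that the distributions of $X_n(I)$ under $(\phi_h, \psi)$ satisfy \eqref{Semigroup} for $t = \abs{I}$, with $\Phi$ and $\widetilde{\Phi}$ replaced by
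\[
\Phi_n(w) = \gamma + \int_{[-n,n]} \Bigl( \frac{1}{w-x} + \frac{x}{1+x^2} \Bigr) d\rho, \qquad
\widetilde{\Phi}_n(w) = \Phi_n(w) + \int_{[-n,n]} \frac{w k}{w - x} \,d\rho.
\]
By \eqref{Transform}, these converge to $\Phi$ and $\widetilde{\Phi}$ locally uniformly in the upper half-plane.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(a)]
Necessity is Proposition~\ref{Prop:Necessity}. Conversely, if $\widetilde{\rho}$ is equivalent to $\rho$, then $\phi_h$ is a faithful normal state on $\mc{M}$ by Proposition~\ref{Prop:State}. By Lemma~\ref{Lemma:Positive} and Kaplansky's theorem, the algebras $\mc{P}_I''$ of disjoint intervals are two-state freely independent.

For $m > n$, let $Y = X_m(I) - X_n(I)$ and $\varepsilon = \abs{I} \int_{n < \abs{x} \leq m} (1+x^2)^{-1} d\rho$. If $\varepsilon < 1$, Lemma~\ref{Lemma:Resolvent} with $w = i$ gives $\psi[(i(1-\varepsilon) - Y)^{-1}] = -i$. Taking imaginary parts,
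\[
\psi \bigl[ Y^2 \bigl( (1-\varepsilon)^2 + Y^2 \bigr)^{-1} \bigr] = \varepsilon.
\]
So $X_n(I)$ is Cauchy in measure for the trace $\psi$. Its limit $X(I)$ is self-adjoint, affiliated with $\mc{P}_I''$, and additive in $I$. The resolvents are bounded and converge in measure, hence strongly. Since both states are normal, the distributions of $X(I)$ satisfy \eqref{Semigroup}. So they are $\mu_{\abs{I}}$ and $\nu_{\abs{I}}$.
\end{proof}

\section{Realizations in $C^\ast$-algebras}
\label{Sec:Cstar}

A $C^\ast$-realization forces \eqref{Condition}, and forces $K = \supp \rho$ to be compact. So in proving Theorem~\ref{Thm:Main}(b) we assume both. Keep $h(t,x) = k(x)$, and let $X(I) = X_n(I)$ for large $n$. Put $\mc{C}_I = C^\ast(X(J): J \subset I)$ and $\mc{C} = \mc{C}_{[0,T)}$. By Section~\ref{Sec:Existence}, $(\mc{C}, \phi_h, \psi)$ has all the properties of a $C^\ast$-realization, except possibly the faithfulness of $\phi_h$. Any $C^\ast$-realization has the same joint moments as this model. We write $\chf{I} f$ for the function $\chf{I}(t) f(x)$.

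\begin{Lemma}
\label{Lemma:Continuous}
$Z(\chf{I} f) \in \mc{C}_I$ for all $f \in C(K)$.
\end{Lemma}

\begin{proof}
This is clear for $f = 1$. Suppose it holds for $f = x^n$ and all intervals. By Lemma~\ref{Lemma:Variation}, the sums $\sum_J Z(\chf{J}) Z(\chf{J} x^n)$ over the dyadic partitions of $I$ converge in $\mc{C}_I$. Applied to $\Omega$, they give
\[
\sum_J \chf{J} \otimes \chf{J} x^n + \chf{I} x^{n+1} + \abs{I} \rho(x^n) \Omega,
\]
and the first term tends to zero. Since $\Omega$ is separating, the limit is $Z(\chf{I} x^{n+1})$ plus a constant. The claim follows by induction and the Weierstrass theorem.
\end{proof}

\begin{Prop}
\label{Prop:Cstar-faithful}
Suppose that $\supp \widetilde{\rho} = K$, and that $\norm{h} < 1$ or $h g \neq 0$. Then $\phi_h$ is faithful on $\mc{C}$.
\end{Prop}

\begin{proof}
The weight $g_1$ in Lemma~\ref{Lemma:Comparison} has the same zeros as $g$. Replacing $h$ by $h_1$, we may therefore assume that $\norm{h} < 1$. Denote by $b_0(a) \in \mf{C}$ and $b_1(a) \in \mc{H}$ the components of $B_h(a)$ of degrees $0$ and $1$. They are norm continuous in $a$, and
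\begin{equation}
\label{Psi}
\psi[a] = b_0(a) - \ip{h}{b_1(a)}.
\end{equation}

We claim that
\begin{equation}
\label{Sup}
\norm{b_0(a) + x b_1(a)}_\infty \leq \norm{e(h)} \norm{a}, \qquad a \in \mc{P}.
\end{equation}
Let $v \in \mc{H}$ be a unit vector. Then $v_m = e^{i m t} v$ tends weakly to zero. For $a = W(u_1, \ldots, u_n)$, expand $\ip{v_m}{a (e(h) \otimes v_m)}$ using \eqref{Wick}. The terms beginning with a creation operator tend to zero. The two remaining terms equal
\[
\prod_{j \geq 1} \ip{h}{u_j} = b_0(a), \qquad
\prod_{j \geq 2} \ip{h}{u_j} \int x u_1 \abs{v}^2 = \int x b_1(a) \abs{v}^2.
\]
So for every $a \in \mc{P}$ the limit is $\int (b_0(a) + x b_1(a)) \abs{v}^2$, and \eqref{Sup} follows.

If $a$ is a polynomial in the $X(I)$, then $b_1(a)$ is a combination of functions $\chf{I} x^n$. For such combinations, the essential supremum is the supremum over $[0,T) \times K$. By \eqref{Sup}, for each $a \in \mc{C}$ the function $x b_1(a)$ therefore has a version which is continuous in $x \in K$ for every $t$.

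Now let $a \in \mc{C}$ and $\phi_h[a^\ast a] = 0$. By \eqref{Fatou}, $b_0(a) = 0$, and $b_1(a) = 0$ almost everywhere on $\set{g > 0}$. As $g \,d\rho$ has support $K$, continuity gives $x b_1(a) = 0$ almost everywhere. Since $g = 1$ at $x = 0$, it follows that $b_1(a) = 0$. By \eqref{Psi}, $\psi[a] = 0$. The elements $a$ under consideration form a left ideal, so also $\psi[a^\ast a] = 0$, and $a = 0$.
\end{proof}

\begin{Prop}
\label{Prop:Pure}
If $\norm{h} = 1$ and $h g = 0$, then $\phi_h$ is a pure state on $\mc{C}$.
\end{Prop}

\begin{proof}
Here $h = -\chf{E}/x$ and $g = 1 - \chf{E}$, where $E = \set{g = 0}$. By Lemma~\ref{Lemma:Positive}, the GNS representation $\pi$ of $(\overline{\mc{P}}, \phi_h)$ sends $Z(u)$ to $\widetilde{Z}(u)$. It acts on the completion of $\mc{F}_0$ for the seminorm $\norm{\cdot}_g$, which is
\[
\mf{C} \Omega \oplus \bigl( \mc{F} \otimes L^2(E^c) \bigr).
\]
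The vector $h$ is zero in this space, and $h v = 0$ for $v \in L^2(E^c)$. Hence $\widetilde{Z}(h) = 1 \oplus (Z(h) \otimes 1)$.

By Lemma~\ref{Lemma:Resolvent}, the $\psi$-distribution $\nu$ of $1 - Z(h)$ has $F_\nu^{-1}(w) = w + w/(w-1)$. This is the free Poisson law with rate $1$, which has no atoms. As $\psi$ is faithful on $\mc{M}$, the operator $1 - Z(h)$ is injective. So the projection $P_\Omega$ onto $\mf{C} \Omega$ is a spectral projection of $\widetilde{Z}(h)$.

Choose real $k_j \in C(K)$ converging to $k$ in $L^2(\rho)$. Dividing by $\max(1, \abs{x k_j})$, we may assume that $\abs{x k_j} \leq 1$. The operators $\widetilde{Z}(k_j)$ lie in $\pi(\mc{C})$ by Lemma~\ref{Lemma:Continuous}. They are uniformly bounded, and converge to $\widetilde{Z}(h)$ on $\mc{F}_0$. Thus $P_\Omega \in \pi(\mc{C})''$, and $\pi(\mc{C})$ is irreducible on the cyclic subspace of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(b)]
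Note that $h g \neq 0$ means $\int k^2 \,d\widetilde{\rho} > 0$. So sufficiency is Proposition~\ref{Prop:Cstar-faithful}. Conversely, let $(\mc{A}, \phi, \psi)$ be a $C^\ast$-realization. We may assume that the process generates $\mc{A}$.

Let $I = [0, T/2)$. By Lemma~\ref{Lemma:Spare}, $\psi$ is faithful on the $C^\ast$-subalgebra generated by the increments inside $I$. Since the moments agree, this subalgebra is isomorphic to $\mc{C}_I$, with $\phi$ corresponding to $\phi_h$. So $\phi_h$ is faithful on $\mc{C}_I$. Let $f \in C(K)$ vanish on $\supp \widetilde{\rho} \subset K$. The element $a = Z(\chf{I} f) - \ip{h}{\chf{I} f}$ lies in $\mc{C}_I$, and $B_h(a) = \chf{I} f$. By Lemma~\ref{Lemma:Positive}, $\phi_h[a^\ast a] = 0$. So $a = 0$ and $f = 0$, which shows that $\supp \widetilde{\rho} = K$.

Finally, suppose that $\norm{h} = 1$ and $h g = 0$. The GNS representations of $(\mc{A}, \phi)$ and $(\mc{C}, \phi_h)$ have the same image, which is irreducible by Proposition~\ref{Prop:Pure}. The dimension is at least two, since $\mu_T$ is not a point mass. Kadison's transitivity theorem then provides a non-zero element annihilating the cyclic vector. So $\phi$ is not faithful, a contradiction.
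\end{proof}

\begin{Remark}
The two parts of Theorem~\ref{Thm:Main} do differ. Let $d\rho = x^2 \,dx$ on $[1,2]$, and let $E \subset [1,2]$ be a Cantor set of positive measure. Define $(\widetilde{\gamma}, \widetilde{\rho})$ by the equalities in \eqref{Condition}, with $k = -\chf{E}/x$. This semigroup has no $W^\ast$-realization for any $T$. It has a $C^\ast$-realization exactly for $T < 1/\abs{E}$.
\end{Remark}

We turn to the two-state free Meixner semigroups of \cite{AM1}, with the eight parameters of \cite[Theorem~1]{AM2}. Here $\beta_0, \widetilde{\beta}_0, b, \widetilde{b} \in \mf{R}$ and $\gamma_0, \widetilde{\gamma}_0 > 0$. The semigroup is defined for all $t \geq 0$ exactly when $c, \widetilde{c} \geq 0$, which we assume. Let $\sigma$ be the semicircular law with mean $b$ and variance $c$, and $G$ its Cauchy transform. By that theorem, $\rho = \gamma_0 \sigma$ and
\[
\Phi = \beta_0 + \gamma_0 G, \qquad
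\widetilde{\Phi}(z) = \widetilde{\beta}_0 + \frac{\widetilde{\gamma}_0}{z - \widetilde{b} - \widetilde{c} \, G(z)}.
\]

\begin{Cor}
Expand the rational function
\[
\Theta(w) = \frac{1}{1 + b w + c w^2} \left( \widetilde{\beta}_0 - \beta_0 - \gamma_0 w + \frac{\widetilde{\gamma}_0 w}{1 + (b - \widetilde{b}) w + (c - \widetilde{c}) w^2} \right) = \sum_{n \geq 0} \theta_n w^n.
\]
The Meixner semigroup has a $W^\ast$-realization on $[0,T]$ if and only if it has a $C^\ast$-realization there, if and only if
\[
T \sum_{n \geq 0} \theta_n^2 \, c^{-n} \leq \gamma_0.
\]
For $c = 0$, this means that $\Theta$ is constant and $T \theta_0^2 \leq \gamma_0$.
\end{Cor}

\begin{proof}
Since $z G = 1 + b G + c G^2$, we have $(\widetilde{\Phi} - \Phi)/z = G \, \Theta(G)$. The monic Chebyshev polynomials $U_n$ for $\sigma$ satisfy
\[
\int U_n^2 \,d\sigma = c^n, \qquad \int \frac{U_n(x)}{z-x} \,d\sigma(x) = c^n G(z)^{n+1}.
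\]
So $k = \sum k_n U_n \in L^2(\rho)$ satisfies \eqref{Transform} exactly when $\gamma_0 c^n k_n = \theta_n$ for all $n$. Hence the stated inequality is equivalent to \eqref{Condition}.

If it holds, then $0 \neq \widetilde{\rho} \ll \rho$. For $c = 0$, both measures are multiples of $\delta_b$. For $c > 0$, $\widetilde{\rho}$ has no atoms. So $\widetilde{c} > 0$, and by Stieltjes inversion $\widetilde{\rho}$ has a positive density inside $\supp \sigma$. In both cases the measures are equivalent, and the remaining conditions of Theorem~\ref{Thm:Main} hold.
\end{proof}

\section{Brownian motions in several variables}
\label{Sec:Brownian}

Let $C$ be a positive definite Hermitian $d \times d$ matrix. The geometric mean
\[
C \# \overline{C} = C \bigl( C^{-1} \overline{C} \bigr)^{1/2}
\]
is positive definite, and it is real because the mean is symmetric in its arguments.

\begin{Defn}
An \emph{algebraic two-state free Brownian motion with covariance $C$} is a family of self-adjoint elements $X_1(t), \ldots, X_d(t)$, $0 \leq t \leq T$, in a $\ast$-algebra with two states. It starts at zero and has stationary, two-state freely independent increments. The only non-zero two-state free cumulants at time $t$ are $R^{\phi,\psi}(X_i(t), X_j(t)) = t C_{ij}$.
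\end{Defn}

For $d = 1$ and $C = 1$, this is the definition in \cite{Ans}.

\begin{Thm}
\label{Thm:Brownian}
For such a process, the following are equivalent.
\begin{enumerate}
\item
Its joint distributions can be realized in a $C^\ast$-algebra with $\phi$ a faithful state, and $\psi$ defined only on the $\ast$-algebra generated by the process.
\item
They can be realized in a von Neumann algebra with $\phi$ and $\psi$ faithful normal states.
\item
For some $\alpha \in \mf{R}^d$, we have $\psi[X_i(t)] = t \alpha_i$ and $R^\psi(X_i(t), X_j(t)) = t C_{ij}$, all higher $\psi$-free cumulants vanish, and
\[
\kappa := T \, \alpha^\ast (C \# \overline{C})^{-1} \alpha \leq 1.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (b) implies (a). We show that (a) implies (c) in Steps 1--3, and that (c) implies (b) in Step 4.

\emph{Step 1: the cumulants.} Assume (a), fix $S < T$, and write $X_i = X_i(S)$. By Lemma~\ref{Lemma:Spare}, $\psi$ extends to a faithful state on the $C^\ast$-algebra generated by the process up to time $S$. By Lemma~\ref{Lemma:Variation}, the sums $\sum_J X_i(J) X_j(J)$ over the dyadic partitions of $[0,S)$ have a norm limit $Q$.

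The cumulants of an increment of length $\abs{J} = 2^{-n} S$ are $2^{-n}$ times those at time $S$. So $2^n$ times a moment of that increment tends to the corresponding cumulant at time $S$. As in \cite[Theorem~1]{Ans}, this gives $\phi[Q] = S C_{ij}$, $\phi[Q^\ast Q] = \abs{\phi[Q]}^2$, and
\[
\psi[Q] = R^\psi(X_i, X_j), \qquad \psi[Q^\ast Q] = \abs{\psi[Q]}^2 + R^\psi(X_j, X_i, X_i, X_j).
\]
Since $\phi$ is faithful, $Q = S C_{ij}$. So $R^\psi(X_i, X_j) = S C_{ij}$ and $R^\psi(X_j, X_i, X_i, X_j) = 0$. By the Cauchy--Schwarz inequality, $2^n \psi[q(X(J)) X_i(J) X_j(J)] \to 0$ for every non-constant monomial $q$. Thus all $\psi$-free cumulants of order at least three vanish.

Apply Lemma~\ref{Lemma:Test} to the $\psi$-centered increments of length $S/N$, and let $N \to \infty$. This gives $\psi[X_i(S)]^2 \leq S C_{ii}$. The mean is therefore a bounded additive function of time, and so is linear. All these identities extend to $S = T$ by additivity.

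\emph{Step 2: the model.} Let $\mc{H} = L^2([0,T); \mf{C}^d)$, with $\ip{u}{v} = \int u^\ast C v \,dt$. Put
\[
Z(u) = \ell(u) + \ell(\bar{u})^\ast, \qquad h = -C^{-1} \alpha, \qquad X_j(I) = Z(\chf{I} e_j) + \alpha_j \abs{I},
\]
where $\set{e_j}$ is the standard basis. Define $\mc{P}$, $\mc{M}$, $W$, $B_h$ and $\phi_h$ as in Section~\ref{Sec:Existence}, deleting the terms which contain $x$ and taking $g = 1$. The vacuum state $\psi$ need not be a trace, but it is faithful on $\mc{M}$, which is a free Araki--Woods algebra \cite{Shl}. The vector $h$ need not be real, but $\ip{h}{\bar{u}} = \overline{\ip{h}{u}}$. This is all that the proofs of Lemmas~\ref{Lemma:Positive} and \ref{Lemma:Comparison} and Proposition~\ref{Prop:State} require here.

We have $\widetilde{X}_j(I) = Z(\chf{I} e_j) + \alpha_j \abs{I} (1 - P_\Omega)$. So the $\phi_h$-moments are sums over non-crossing partitions into pairs and inner singletons. Hence this model is the algebraic two-state free Brownian motion with the cumulants listed in (c).

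The matrix $\Delta = C^{-1} \overline{C}$ is a positive operator on $\mc{H}$, with $\ip{\bar{v}}{\bar{u}} = \ip{u}{\Delta v}$ and $\overline{\Delta} = \Delta^{-1}$. Choose a basis $f_1, \ldots, f_d$ of $\mf{C}^d$ which is orthonormal for the form $T u^\ast (C \# \overline{C}) v$ and satisfies $\Delta f_j = e^{-2 y_j} f_j$. Regard the $f_j$ as constant functions. Both $\set{f_j}$ and $\set{\bar{f}_j}$ are orthogonal families in $\mc{H}$, and
\[
\norm{f_j}^2 = e^{y_j}, \qquad \Vert \bar{f}_j \Vert^2 = e^{-y_j}.
\]
Let $\lambda_j = \ip{h}{f_j}$. The measure $m = \sum \abs{\lambda_j}^2 \delta_{y_j}$ has mass $\kappa$ and does not depend on the choice of basis. It is symmetric, since $\set{\bar{f}_j}$ is another such basis. For a word $\omega = (j_1, \ldots, j_n)$, put
\[
y_\omega = \sum y_{j_i}, \quad \lambda_\omega = \prod \lambda_{j_i}, \quad
f_\omega = f_{j_1} \otimes \cdots \otimes f_{j_n}, \quad f_\omega^\sharp = \bar{f}_{j_n} \otimes \cdots \otimes \bar{f}_{j_1}.
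\]

\emph{Step 3: the bound $\kappa \leq 1$.} Assume (a). It suffices to prove the bound with $T$ replaced by any smaller time. So by Lemma~\ref{Lemma:Spare} we may assume that $\psi$ is a faithful state on the $C^\ast$-algebra of the process. That algebra is then the one in the model, and $\abs{\phi_h[a]} \leq \norm{a}$ for all polynomials $a$ in the process.

Fix $n$. Let $\xi = \sum \bar{\lambda}_\omega f_\omega$, summed over the words of length $2n$ with $y_\omega = 0$, and let $q = m^{\ast 2n}(\set{0})$. Both $\xi$ and $\sum \lambda_\omega f_\omega^\sharp$ have norm $\sqrt{q}$. Extend $W$ linearly to tensors. By \eqref{Wick}, $W(\xi^{\otimes N})$ is a sum of $2nN + 1$ terms. In each of them, at least $N-1$ copies of $\xi$ act entirely by creation or entirely by annihilation. So as $N \to \infty$,
\[
q^N = \phi_h[W(\xi^{\otimes N})] \leq \norm{W(\xi^{\otimes N})} = O\bigl( N q^{(N-1)/2} \bigr),
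\]
and $q \leq 1$. On the other hand, $m^{\ast n}$ is symmetric and has at most $(n+1)^d$ atoms. Hence
\[
q = \sum_y m^{\ast n}(\set{y})^2 \geq \kappa^{2n} / (n+1)^d.
\]
Letting $n \to \infty$ gives $\kappa \leq 1$.

\emph{Step 4: existence.} Assume (c). If $m$ is concentrated at $0$, then
\[
\norm{h}^2 = \sum \abs{\lambda_j}^2 e^{-y_j} = \kappa \leq 1,
\]
and Proposition~\ref{Prop:State} gives (b). Otherwise $m$ charges both open half-lines, and $\norm{h}$ may exceed $1$. In this case we use the Wiener--Hopf factorization of the random walk with step distribution $m$, see \cite[Chapter~XII]{Feller}.

Let $\mc{W}_+$ consist of the words all of whose non-empty suffixes have $y > 0$. Let $\mc{W}_-$ consist of the words all of whose prefixes have $y \leq 0$. Both contain the empty word. Every word is uniquely a word in $\mc{W}_+$ followed by a word in $\mc{W}_-$: cut it where the partial sums of the $y_{j_i}$ first attain their maximum. Put
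\[
\xi_+ = \sum_{\omega \in \mc{W}_+} \bar{\lambda}_\omega e^{-y_\omega} f_\omega, \qquad
\xi_- = \sum_{\omega \in \mc{W}_-} \lambda_\omega e^{y_\omega} f_\omega^\sharp.
\]
We check that $\norm{\xi_\pm}^2 = \sum_{\omega \in \mc{W}_\pm} \abs{\lambda_\omega}^2 e^{-\abs{y_\omega}}$ is finite. A word in $\mc{W}_+$ is a concatenation of ladder words, that is, words whose partial sums first become positive at the last letter. No ladder word is a prefix of another, and $\kappa \leq 1$. So the sum of $\abs{\lambda_\omega}^2$ over the ladder words is at most $1$. Among them is a single letter with $\lambda_j \neq 0$ and $y_j \neq 0$. Hence the sum $\theta$ of $\abs{\lambda_\omega}^2 e^{-\abs{y_\omega}}$ over the ladder words is less than $1$, and $\norm{\xi_+}^2 \leq 1/(1 - \theta)$. The same argument applies to $\mc{W}_-$, reading the words backwards and replacing ``positive'' by ``non-positive''.

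Write $\mc{F} = \mf{C} \Omega \oplus (\mc{F} \otimes \mc{H})$ and let $\vartheta(a) = 0 \oplus (a \otimes 1)$. This is a normal map, of a kind familiar from the theory of radial multipliers \cite{HM}. For $a = W(u_1, \ldots, u_n)$, formula \eqref{Wick} gives
\[
\ip{\xi_+}{(a - \vartheta(a)) \xi_-} = \sum_{i=0}^n \ip{\xi_+}{u_1 \otimes \cdots \otimes u_i} \ip{\bar{u}_n \otimes \cdots \otimes \bar{u}_{i+1}}{\xi_-}.
\]
The functionals
\[
\Lambda_j(u) = \lambda_j e^{-y_j} \ip{f_j}{u} = \lambda_j e^{y_j} \ip{\bar{u}}{\bar{f}_j}
\]
add up to $\ip{h}{u}$. By the unique factorization of words, the preceding sum therefore equals
\[
\sum_{j_1, \ldots, j_n} \Lambda_{j_1}(u_1) \cdots \Lambda_{j_n}(u_n) = \prod_i \ip{h}{u_i} = \phi_h[a].
\]
So $\phi_h$ extends to a normal functional on $\mc{M}$, which is a state by Lemma~\ref{Lemma:Positive}.

Finally, $\psi[a] = \ip{\Omega - h}{B_h(a)}$ on $\mc{P}$. Hence $\abs{\psi[a]}^2 \leq (1 + \norm{h}^2) \phi_h[a^\ast a]$ on $\mc{P}$, and so on $\mc{M}$. Thus $\psi$ vanishes on the left kernel of $\phi_h$. Since $\psi$ is faithful, this left ideal is zero.
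\end{proof}

\begin{Remark}
The lifetime is not always determined by the one-dimensional marginals. Let $C = \left( \begin{smallmatrix} 1 & i s \\ -i s & 1 \end{smallmatrix} \right)$ with $0 < s < 1$, and let $\alpha \neq 0$. Every real linear combination of the two coordinates can be realized up to time $1/\abs{\alpha}^2$. But $C \# \overline{C}$ is $\sqrt{1 - s^2}$ times the identity, so the pair exists only up to time $\sqrt{1 - s^2}/\abs{\alpha}^2$.
\end{Remark}

\end{document}
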